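\documentclass[11pt]{article}

\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Trade-offs for Online Non-preemptive Scheduling\\ on Unrelated Machines with Rejections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online scheduler that cannot preempt jobs has no constant competitive ratio for flow-time. It gains one if it may reject an $\epsilon$-fraction of the jobs. On unrelated machines, the best known ratios are $O(1/\epsilon^2)$ for total flow-time and $O(1/\epsilon^3)$ for total weighted flow-time.

This paper determines the optimal dependence on $\epsilon$ for both objectives. For total flow-time the optimal ratio is $\Theta(1/\epsilon)$, with or without randomization. For total weighted flow-time it is $\Theta(1/\epsilon^2)$ for deterministic algorithms and $\Theta(1/\epsilon^{3/2})$ for randomized ones. More generally, if the weights differ by a factor of at most $W$, the optimal deterministic ratio is $\Theta(\frac1\epsilon\min\{W,\frac1\epsilon\})$. The randomized lower bound for weighted jobs uses two machines, and the other lower bounds use one.
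\end{abstract}

\section{Introduction}

Suspending a large job is often too expensive to be practical, so many systems run each job without interruption. For an online scheduler this is a severe restriction. Once a long job has started, a burst of short jobs may have to wait behind it. The resulting lower bounds for flow-time are linear in the number of jobs~\cite{KTW99,CKZ01}.

The usual response to such bounds is to give the algorithm faster or additional machines~\cite{KP00,PSTW02}. Without preemption, extra speed is not enough~\cite{LTST16}. Choudhury, Das, Garg and Kumar~\cite{CDGK18} introduced a different relaxation, in which the algorithm may \emph{reject} a small fraction of the jobs while the optimum must serve all of them. Lucarelli, Moseley, Thang, Srivastav and Trystram~\cite{LMTST18a} proved that rejection alone gives a constant ratio for non-preemptive total flow-time on unrelated machines. This was then extended to weighted jobs~\cite{GKL18,LMTST18b}.

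These results leave a quantitative question. What is the best competitive ratio that a given rejection rate can buy? We answer it up to constant factors, for unweighted and weighted jobs and for deterministic and randomized algorithms.

\subsection{Models, Problems and Contribution}

\paragraph{Non-Preemptive Total Flow-time Minimization}
There is a set $\mathcal M$ of unrelated machines and a finite set $\mathcal J$ of jobs. Job $j$ is revealed at its release time $r_j$. It has a weight $w_j>0$ and a size $p_{ij}\in(0,\infty]$ on each machine $i$, finite for at least one $i$. To be completed, it must run on some machine $i$ for $p_{ij}$ consecutive time units. The algorithm may reject a waiting or running job at any moment, and a rejected job never returns. If $j$ is completed or rejected at time $C_j$, its flow-time is $F_j=C_j-r_j$. The cost of a schedule is $\sum_j w_jF_j$, and $\OPT$ is the least cost of an offline schedule that completes every job.

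Fix $0<\epsilon\le 1/2$. An \emph{$\epsilon$-rejection algorithm} rejects jobs of total weight at most $\epsilon\sum_j w_j$ on every instance. Randomized algorithms are evaluated by their expected cost against an oblivious adversary.

Our bounds do not depend on the finer conventions of the model. In the upper bounds, jobs are dispatched on arrival, rejected jobs are paid for until their rejection, the limit on rejections holds for every outcome of the random choices, and the optimum may preempt and migrate. In the lower bounds, dispatching may be delayed, rejected jobs are free, the limit need only hold in expectation, and the optimum is non-preemptive.

For unit weights, the main theorem of~\cite{LMTST18a} gives the ratio $2(\frac{1+\epsilon}{\epsilon})^2$ while rejecting a $2\epsilon$-fraction of the jobs. We save a factor of order $1/\epsilon$.

\begin{theorem}\label{thm:flow}
There is a deterministic $O(1/\epsilon)$-competitive $\epsilon$-rejection algorithm for non-preemptive total flow-time on unrelated machines.
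\end{theorem}

By Lemma~\ref{lem:LBrand} below, this is optimal even for randomized algorithms on a single machine.

\paragraph{Non-Preemptive Total Weighted Flow-time Minimization}
For arbitrary weights, the best previous ratio is $O(1/\epsilon^3)$~\cite{GKL18,LMTST18b}. Let $W=\max_j w_j/\min_j w_j$. Theorem~\ref{thm:flow} is the case $W=1$ of the following result.

\begin{theorem}\label{thm:weighted}
There is a deterministic $O\bigl(\frac1\epsilon\min\{W,\frac1\epsilon\}\bigr)$-competitive $\epsilon$-rejection algorithm for non-preemptive total weighted flow-time on unrelated machines. It does not need to know $W$.
\end{theorem}

Jobs are dispatched as if the machines were preemptive and slightly faster. Dual fitting shows that this fictitious system costs $O(\OPT/\epsilon)$ and that the total weighted processing time $P$ is only $O(\OPT)$. On each machine, we then replace the extra speed by rejections at an \emph{additive} cost of $O(P/\epsilon)$, so the two losses do not multiply.

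What remains is the backlog that builds up behind a running job. Such a backlog is expensive only if many denser jobs follow it. We use those jobs to pay for rejecting later jobs similar to the one that caused the backlog. In this way each type of job leaves at most one expensive backlog unpaid.

The next lemma shows that Theorem~\ref{thm:weighted} is optimal for every $W$ and every number of machines.

\begin{lemma}\label{lem:LBdet}
Every deterministic $\epsilon$-rejection algorithm has competitive ratio $\Omega\bigl(\frac1\epsilon\min\{W,\frac1\epsilon\}\bigr)$ on a single machine with weights in $[1,W]$.
\end{lemma}

\begin{proof}
We begin with a setup that is also used for Lemma~\ref{lem:LBrand}. Let $n=\lfloor 1/(128\epsilon)\rfloor$ and $v=\min\{\lfloor W\rfloor,n\}$. We may assume $n\ge100$, since otherwise the claimed bound is a constant and a single job proves it. An instance may end at any moment. Hence the (expected) weight rejected by time $t$ is at most $\epsilon$ times the weight released by time $t$.

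An \emph{$(x,\tau)$-stream} on machine $i$ from time $t_0$ consists of $\tau/x$ unit-weight jobs released at times $t_0,t_0+x,\dots$, with size $x$ on $i$ and infinite size elsewhere. Running them on arrival costs $\tau$. Call the $(\frac1{vn},n)$-stream \emph{dense}. It has $vn^2$ jobs, of which at most $vn$ are released by time $t_0+\frac12$. Suppose that machine $i$ is occupied by another job during $[t_0,t_0+\frac12)$. Then at least $vn/2$ jobs of the dense stream are released and not completed at every time in $[t_0+\frac12,t_0+n)$. If the algorithm rejects total weight $R$, the jobs it never rejects therefore cost at least
\begin{equation}\label{eq:stream}
\bigl(n-\tfrac12\bigr)\bigl(\tfrac{vn}{2}-R\bigr).
\end{equation}

Now release job 1, of size 1 and weight 1, at time 0. The algorithm cannot reject it, so it starts it at some time $t_1$. Release job 2, of size 1 and weight $v$, at time $t_1+\frac12$. Since $\epsilon(1+v)<1$, neither job can be rejected, and job 2 starts at some time $t_2\ge t_1+1$. Release a dense stream from $t_0=t_2+\frac12$.

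The weight released by time $t_0+\frac12$ is at most $2vn<v/\epsilon$, so job 2 runs to completion. The total weight is at most $2vn^2$, so $R\le vn/64$. By~\eqref{eq:stream}, the algorithm pays at least $vn^2/8$.

The adversary runs job 2 and the stream on arrival, which is possible because $t_0\ge t_1+\frac32$. If $t_1\ge\frac12$, it runs job 1 at time 0. Otherwise it runs job 1 right after job 2 if $t_0\ge t_1+\frac52$, and right after the stream if not. In all cases job 1 completes by time $n+4$. Thus $\OPT\le v+2n+4\le4n$, and the ratio is at least $vn/32$.
\end{proof}

\paragraph{Randomized Weighted Flow-time Minimization}
The adversary above needs to know when a job starts. Hiding the starting times gives a strictly better ratio.

\begin{theorem}\label{thm:random}
There is a randomized $O(1/\epsilon^{3/2})$-competitive $\epsilon$-rejection algorithm for non-preemptive total weighted flow-time on unrelated machines.
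\end{theorem}

The algorithm reserves several slots for a job and uses one of them at random. Unused slots waste capacity. For this reason, extra slots go only to jobs that are heavy compared with the total weight of earlier jobs of similar size. The exponent $3/2$ cannot be improved.

\begin{lemma}\label{lem:LBrand}
Every randomized $\epsilon$-rejection algorithm has competitive ratio $\Omega\bigl(\frac1\epsilon\sqrt{\min\{W,1/\epsilon\}}\bigr)$ on two unrelated machines with weights in $[1,W]$. For unit weights, the bound $\Omega(1/\epsilon)$ holds on a single machine.
\end{lemma}

\begin{proof}
Keep the setup of Lemma~\ref{lem:LBdet}. Let the number of machines be $m=2$, or let $m=1$ and $v=1$. Put $N=\lfloor n/\sqrt v\rfloor\ge10$. The base instance has $N$ \emph{long} jobs, released at times $0,1,\dots,N-1$, each with weight $v$ and size 1 on every machine. Let $K$ be the number of them that the algorithm completes by time $N$.

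\medskip\noindent\textbf{Case 1: $\E[K]\ge N/2$.}
For a machine $i$ and a time $t_0\in\{\frac12,1,\dots,N\}$, consider the event that $i$ starts a long job in $[t_0-\frac12,t_0)$ and does not reject it before $t_0$. There are at most $4N$ such events, and at least $K$ of them occur. So one of them has probability at least $1/8$. Keep only the long jobs released before the corresponding $t_0$, and add a dense stream on $i$ from $t_0$. This does not change the probability of the event.

The weight released by time $t_0+\frac12$ is at most $2vn$. Hence the probability that any long job is rejected by then is at most $1/64$, and machine $i$ is occupied during $[t_0,t_0+\frac12)$ with probability at least $1/16$. Also $\E[R]\le vn/64$. By~\eqref{eq:stream}, the expected cost is at least $(n-\frac12)(\frac{vn}{32}-\frac{vn}{64})\ge vn^2/128$.

If $m=2$, the adversary runs the long jobs on the other machine and pays at most $Nv+n\le2n\sqrt v$. If $m=v=1$, it postpones the last long job until the stream ends and pays at most $4n$. The ratio is at least $n\sqrt v/512$.

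\medskip\noindent\textbf{Case 2: $\E[K]<N/2$.}
Add a $(\frac1v,Nn)$-stream on each machine from time $N$. The weight of every job is now $v$ times its size. At a time $t\in[N,N+Nn)$, the released jobs have total size at least $N+m(t-N)$, and the completed ones have total size at most $K+m+m(t-N)$. So pending jobs that are never rejected have weight at least $v(N-K-2)-R$.

The total weight is at most $3vNn$, so $\E[R]\le3vN/128$. The expected cost is at least $Nnv(\frac N2-2-\frac{3N}{128})\ge vN^2n/4$. Running all jobs on arrival costs at most $Nv+2Nn\le3Nn$. The ratio is at least $vN/12\ge n\sqrt v/24$.
\end{proof}

The results for unrelated machines are summarized below.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Previous upper bound & Deterministic & Randomized\\
\midrule
Unit weights & $O(1/\epsilon^2)$ \cite{LMTST18a} & $\Theta(1/\epsilon)$ & $\Theta(1/\epsilon)$\\
Arbitrary weights & $O(1/\epsilon^3)$ \cite{GKL18,LMTST18b} & $\Theta(1/\epsilon^2)$ & $\Theta(1/\epsilon^{3/2})$\\
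\bottomrule
\end{tabular}
\end{center}

\subsection{Related Work}

For non-preemptive total flow-time without rejection, the lower bounds on one machine are linear in the number of jobs for deterministic algorithms~\cite{KTW99,CKZ01} and of the order of its square root for randomized ones~\cite{ES03}. Geng, Sun, Yang and Zhang~\cite{GSYZ25} matched the latter bound, and extended it to identical machines, when the number of jobs is known. Even with preemption, no constant ratio is possible on unrelated machines~\cite{GK07}, or for weighted jobs on one machine~\cite{BC09,Lin26}. Our lower bounds combine two standard devices from this literature: releasing short jobs behind a running job, and sustaining a backlog with a stream.

With speed $1+\epsilon$, preemptive weighted flow-time on unrelated machines has a constant ratio. Chadha, Garg, Kumar and Muralidhara~\cite{CGKM09} proved this with a potential function, and Anand, Garg and Kumar~\cite{AGK12} obtained $O(1/\epsilon)$ by dual fitting. Our dispatching policy and Lemma~\ref{lem:dual} are a variant of the latter argument.

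In the rejection model, Lucarelli, Thang, Srivastav and Trystram~\cite{LTST16} combined rejection with extra speed, and our Rule~2 is essentially their rule for interrupting a job. The extra speed was removed in~\cite{LMTST18a} for unit weights, and in~\cite{GKL18,LMTST18b} for arbitrary weights.

The paper of Gupta, Kumar and Li~\cite{GKL18} is the closest to ours in method, and we take three ideas from it. We dispatch as in~\cite{AGK12} and compare each machine with a faster one. We imitate extra speed by rejecting some jobs on arrival. We also idle while a simulated schedule processes rejected jobs. That paper obtains $O(1/\epsilon^2)$ on a single machine, which Lemma~\ref{lem:LBdet} shows to be optimal. To our knowledge, the additive analysis (Lemma~\ref{lem:cost}), the credits of Rule~3 and the randomized reservation of slots are new.

\section{Minimize Total Weighted Flow-time}\label{sec:det}

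Let $\delta$ be the largest power of $1/4$ that is at most $\epsilon/12$, and put
\[
L=\delta^{-1/2},\qquad D=\log_2(1/\delta).
\]
Then $\delta=\Theta(\epsilon)$, $L$ is a power of two, and $D\le L$. We write $x^+=\max\{x,0\}$, and sums over $k$ range over the integers. At any instant we handle completions first, then arrivals one at a time, and then scheduling decisions. The state ``at time $t$'' is the state after all of these.

A \emph{queue of rate $\nu$} starts empty, receives finitely many amounts over time, and drains at rate $\nu$ whenever it is non-empty. Let $Q(t)$ be its content and $a[u,t]$ the amount received during $[u,t]$. Then
\begin{equation}\label{eq:Q1}
a[u,t]\le Q(t)+\nu(t-u).
\end{equation}
Suppose the amounts $x_1,x_2,\dots$ find the contents $Q_1^-,Q_2^-,\dots$ on arrival. Between arrivals, $Q^2/2$ decreases at rate $\nu Q$. Hence
\begin{equation}\label{eq:Q2}
\nu\int_0^\infty Q(t)\,dt=\sum_a\Bigl(Q_a^-x_a+\frac{x_a^2}2\Bigr)\le\frac12\Bigl(\sum_ax_a\Bigr)^2 .
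\end{equation}

\paragraph{Linear Programming Formulation}
We use the time-indexed relaxation of~\cite{AGK12,LMTST18a}. It has a variable $x_{ij}(t)\ge0$ whenever $t\ge r_j$ and $p_{ij}<\infty$.
\begin{align*}
\min\ \sum_{i,j}\int_{r_j}^\infty w_j\Bigl(\frac{t-r_j}{p_{ij}}+1\Bigr)&x_{ij}(t)\,dt\\
\sum_i\int_{r_j}^\infty\frac{x_{ij}(t)}{p_{ij}}\,dt&\ge1&&\forall j\\
\sum_jx_{ij}(t)&\le1&&\forall i,t
\end{align*}
A schedule that completes all jobs, even with preemption and migration, gives a feasible solution of value at most twice its cost. The dual has non-negative variables $\lambda_j$ and $\beta_i(t)$.
\begin{align*}
\max\ \sum_j\lambda_j&-\sum_i\int_0^\infty\beta_i(t)\,dt\\
\frac{\lambda_j}{p_{ij}}-\beta_i(t)&\le w_j\Bigl(\frac{t-r_j}{p_{ij}}+1\Bigr)&&\forall i,j,\ t\ge r_j
\end{align*}
By weak duality, every feasible dual solution has value at most $2\,\OPT$.

\paragraph{The Algorithm and Definition of Dual Variables}
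The \emph{level} of job $j$ on machine $i$ is $d_{ij}=\lfloor\log_2(w_j/p_{ij})\rfloor$. For each machine $i$ and integer $k$, let $U_{ik}$ be a queue of rate $1+\delta$. It receives $p_{ij}$ at time $r_j$ whenever a job $j$ with $d_{ij}\ge k$ is dispatched to $i$. These queues ignore all rejections.

When $j$ arrives, let $U_{ik}^-$ be their current contents. The \emph{dispatching policy} sends $j$ to a machine that minimizes
\[
\lambda_{ij}=w_jp_{ij}+\sum_{k\le d_{ij}}2^k\Bigl(U_{ik}^-\,p_{ij}+\frac{p_{ij}^2}2\Bigr),
\]
where $\lambda_{ij}=\infty$ if $p_{ij}=\infty$. The dual variables are
\[
\lambda_j=\tfrac13\min_i\lambda_{ij},\qquad \beta_i(t)=\tfrac13\sum_k2^kU_{ik}(t).
\]

From here on each machine acts independently on the jobs dispatched to it, and we drop the index $i$ when the machine is fixed. There are three rejection rules. The first replaces the extra speed of the queues $U_k$.

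\begin{description}
\item[Rejection Rule 1]
Each level $d$ has a counter $z_d$, initially zero. When $j$ arrives, add $4\delta p_j$ to $z_{d_j}$. If now $z_{d_j}\ge p_j$, reject $j$ and subtract $p_j$ from the counter. Otherwise $j$ is \emph{admitted}.
\end{description}

An admitted job $j$ is represented by $M_j$ \emph{pieces} of length $p_j$, where $M_j$ is a power of two. Exactly one of its pieces is \emph{real}. \textbf{The deterministic algorithm takes $M_j=1$ for all $j$.} We allow other values now because Section~\ref{sec:rand} needs them. Define
\[
\hat p_j=M_jp_j,\qquad c_j=d_j-\log_2M_j,\qquad \pi_j=\lfloor\log_2p_j\rfloor .
\]
We call $\hat p_j$ the \emph{length} of $j$, $c_j$ its \emph{class} and $(c_j,\pi_j)$ its \emph{type}. Note that
\begin{equation}\label{eq:class}
2^{c_j}\hat p_j\le w_j<2^{c_j+1}\hat p_j .
\end{equation}
A piece $q$ inherits the type of its job and the parameters $r_q,p_q,w_q,c_q,M_q$.

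The \emph{scheduling policy} follows a preemptive simulation, which eventually processes every piece in full, even if its job has been rejected. Unless it is \emph{locked}, the simulation works on an unfinished released piece of highest class. Within a class, it serves jobs in order of arrival and the pieces of a job in a fixed order. Let $S_q$ be the time at which piece $q$ is first selected.

At time $S_q$, Rule~3 below declares $q$ \emph{live} or not. If $q$ is both live and real, the machine starts the job of $q$, and the simulation is locked on $q$. The lock ends when $q$ is finished, which completes the job, or when the next rule applies. Outside locks the machine is idle.

\begin{description}
\item[Rejection Rule 2]
During a lock on $q$, add up the weights of the admitted jobs of class greater than $c_q$ that are released after $S_q$. As soon as the sum exceeds $w_q/\delta$, reject the job of $q$ and end the lock.
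\end{description}

The \emph{window} of a piece $q$ is the interval $(S_q,S_q')$, where $S'_q$ is the first time at which $q$ is finished and no work of a higher class is pending. Let $\hat A_k(I)$ be the total length of the admitted jobs of class at least $k$ released in an interval $I$. No work of a higher class is pending at time $S_q$, and in the window the simulation works only on $q$ and on higher classes. Therefore
\begin{equation}\label{eq:window}
S_q'=\min\bigl\{u>S_q:\ p_q+\hat A_{c_q+1}(S_q,u]\le u-S_q\bigr\},
\end{equation}
whether or not $q$ is real. The windows of pieces of the same class are disjoint.

\begin{description}
\item[Rejection Rule 3]
Each type has an account, initially zero. Suppose an admitted job $h$ is released in the window of a live piece of class $c<c_h$. Then the account of that piece's type is credited with
\[
\gamma(h,c)=\begin{cases}2^c\,\hat p_h&\text{if }c\le c_h-D,\\[2pt] \frac\delta L\,2^{c_h}\hat p_h&\text{if }c_h-D<c<c_h.\end{cases}
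\]
Suppose a piece of job $j$ is selected for the first time. If $j$ is not yet \emph{cancelled} and the account of its type holds at least $w_j$, cancel $j$ and withdraw $w_j$. The piece is live if $j$ is still not cancelled after this test. A job that is cancelled before the machine has started it is rejected. Cancelling a job that has already run only affects the account and the status of its remaining pieces.
\end{description}

\paragraph{Analysis}
For a machine $i$, define
\[
P_i=\sum_{j\text{ dispatched to }i}w_jp_{ij},\qquad G_i=\sum_k2^k\int_0^\infty U_{ik}(t)\,dt .
\]
The first lemma is our only comparison with the optimum.

\begin{lemma}\label{lem:dual}
$\sum_i(P_i+\delta G_i)\le6\,\OPT$.
\end{lemma}

\begin{proof}
Fix $i$, $j$ and $t\ge r_j$. We have $U_{ik}^-\le U_{ik}(t)+(1+\delta)(t-r_j)$ and $\sum_{k\le d_{ij}}2^k\le2w_j/p_{ij}$. Hence
\[
\frac{3\lambda_j}{p_{ij}}\le\frac{\lambda_{ij}}{p_{ij}}\le2w_j+3\beta_i(t)+2(1+\delta)w_j\frac{t-r_j}{p_{ij}},
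\]
so the dual solution is feasible. By~\eqref{eq:Q2}, $3\sum_j\lambda_j=\sum_i(P_i+(1+\delta)G_i)$. Also $3\int\beta_i(t)\,dt=G_i$. The dual value is therefore $\frac13\sum_i(P_i+\delta G_i)$.
\end{proof}

Now fix a machine, and write $P$ and $G$ for $P_i$ and $G_i$. Lemmas~\ref{lem:reject}--\ref{lem:cost} hold for any choice of the $M_j$ and of the real pieces.

\begin{lemma}\label{lem:reject}
The rejected weight is at most $12\delta\le\epsilon$ times the weight dispatched to the machine.
\end{lemma}

\begin{proof}
Rule~1 rejects at most a $4\delta$-fraction of the total size at each level. The ratios $w_j/p_j$ within a level differ by a factor of at most 2, so this is at most an $8\delta$-fraction of the weight.

If Rule~2 ends a lock on $q$ at time $s$, more than $w_q/\delta$ weight was released in $(S_q,s]$. These intervals are disjoint, so Rule~2 rejects at most a $\delta$-fraction.

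A job $h$ lies in at most one window of each class. By~\eqref{eq:class} and $D\le L$, the credit it generates is at most
\[
2^{c_h-D+1}\hat p_h+D\,\frac\delta L\,2^{c_h}\hat p_h\le3\delta w_h .
\]
Accounts never become negative, so Rule~3 rejects at most a $3\delta$-fraction.
\end{proof}

For a live piece $q$, let $\Gamma_q$ be the credit earned through its window, that is, the sum of $\gamma(h,c_q)$ over the admitted jobs $h$ of higher class released in it. The last live piece of each type is called \emph{terminal}. All other live pieces are \emph{ordinary}.

\begin{lemma}\label{lem:credit}
$\sum_{q\text{ ordinary}}p_q\Gamma_q\le2P$.
\end{lemma}

\begin{proof}
Fix a type that has a live piece, and let $j$ be the job of its terminal piece. When this piece is first selected, the windows of all ordinary pieces of the type have closed. Since $j$ is not cancelled, the account holds less than $w_j$. Each other job of the type has withdrawn at most its own weight. So the total credit of the ordinary pieces is at most the total weight of the type. Sizes within a type differ by a factor of at most 2, and summing over the types proves the lemma.
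\end{proof}

We next show that the admitted jobs leave spare capacity. Let $\theta_a=\frac13(\frac23)^a$ for $a\ge0$, so that
\begin{equation}\label{eq:theta}
\sum_{a\ge0}\theta_a=1,\qquad\sum_{a\ge0}\frac{2^{-a}}{\theta_a}=12 .
\end{equation}
Define
\[
H_k(t)=\sum_{h:\ d_h\ge k,\ r_h\le t}\bigl(p_h-\delta\theta_{d_h-k}(t-r_h)\bigr)^+ .
\]
Let $Y_k$ be a queue of rate $\delta$ that receives $\hat p_j$ at time $r_j$ for each admitted job with $M_j>1$ and $c_j\ge k$. Put $Y=\sum_k2^k\int Y_k(t)\,dt$ and $Z_k=U_k+H_k+Y_k$. For the deterministic algorithm, $Y=0$.

\begin{lemma}\label{lem:slack}
For all $k$ and $u\le t$, we have $\hat A_k[u,t]\le Z_k(t)+(1-\delta)(t-u)$. Moreover,
\[
\sum_k2^k\int_0^\infty Z_k(t)\,dt\le G+\frac{6P}\delta+Y .
\]
\end{lemma}

\begin{proof}
Consider the jobs of a level $d\ge k$ released in $[u,t]$. If any of them is admitted, let $h$ be the last such job, and let $a$ be the total size of these jobs up to and including $h$. The counter $z_d$ is non-negative before them and is less than $p_h$ after $h$. So the rejected jobs among them have size at least $4\delta a-p_h$, and the admitted ones have size at most $(1-4\delta)a+p_h$. Furthermore,
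\[
p_h\le\bigl(p_h-\delta\theta_{d-k}(t-r_h)\bigr)^++\delta\theta_{d-k}(t-u).
\]
Sum over $d\ge k$ and apply~\eqref{eq:Q1} to $U_k$. The admitted jobs of level at least $k$ released in $[u,t]$ have total size at most
\[
(1-4\delta)\bigl(U_k(t)+(1+\delta)(t-u)\bigr)+H_k(t)+\delta(t-u)\le U_k(t)+H_k(t)+(1-2\delta)(t-u).
\]
This bounds the contribution to $\hat A_k[u,t]$ of the jobs with $M_j=1$. By~\eqref{eq:Q1}, the other jobs contribute at most $Y_k(t)+\delta(t-u)$. This proves the first claim. The second follows from
\[
\sum_k2^k\int_0^\infty H_k(t)\,dt=\sum_h\sum_{k\le d_h}\frac{2^kp_h^2}{2\delta\theta_{d_h-k}}=\frac6\delta\sum_h2^{d_h}p_h^2\le\frac{6P}\delta .\qedhere
\]
\end{proof}

We now isolate the effect of the locks. Let $\ell(t)$ be the class processed by the simulation at time $t$, with $\ell(t)=-\infty$ if it is idle. For $k\le\ell(t)$, let $s$ be the smallest time such that $\ell\ge k$ throughout $[s,t]$. If work of class at least $k$ was pending just before $s$, then a lock on some piece $q$ with $c_q<k$ ended at $s$. We then say that $q$ is \emph{responsible} for $(k,t)$, and we set
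\[
e_{qk}=\min\bigl\{p_q,\ \hat A_k(S_q,s)\bigr\},\qquad b_k(t)=\bigl(e_{qk}-\delta(t-s)\bigr)^+ .
\]
In all other cases $b_k(t)=0$. The \emph{blocking cost} is
\[
B=\sum_k2^k\int_0^\infty b_k(t)\,dt ,
\]
and $B_q$ denotes the part of it for which $q$ is responsible. We need three facts about a piece $q$ on which the simulation is locked during $[S_q,s)$.

\begin{enumerate}[label=(B\arabic*)]
\item $\sum_{k>c_q}2^ke_{qk}\le\sum_{k>c_q}2^k\hat A_k(S_q,s)\le2w_q/\delta$.

Indeed, by~\eqref{eq:class} a job $h$ contributes at most $2^{c_h+1}\hat p_h\le2w_h$ to the second sum. By Rule~2, the contributing jobs weigh at most $w_q/\delta$ in total.

\item $B_q\le\sum_{k>c_q}2^ke_{qk}^2/(2\delta)\le w_qp_q/\delta^2$.

This follows by integrating $b_k$ and using $e_{qk}\le p_q$ and (B1).

\item If $q$ is responsible for $(k,t)$, then $t$ lies in the window of $q$. For each $c>c_q$, the time in this window during which $\ell=c$ equals the total length of the class-$c$ jobs released in the window.

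The first claim holds because work of a class above $c_q$ is pending throughout $[s,t]$. The second holds because no such work is pending at either end of the window.
\end{enumerate}

Let $F$ be the cost of the jobs dispatched to the machine. A job rejected by Rule~1 costs nothing. Any other job is completed or rejected by time $S_q+p_q$, where $q$ is its real piece. Thus
\begin{equation}\label{eq:F}
F\le P+\sum_{q\text{ real}}w_q(S_q-r_q).
\end{equation}
We bound the following averaged version, in which the sum is over all pieces:
\[
\bar F=P+\sum_q\frac{w_q}{M_q}(S_q-r_q).
\]
For the deterministic algorithm, \eqref{eq:F} says that $F\le\bar F$.

\begin{lemma}\label{lem:cost}
$\bar F\le G+9P/\delta+Y+B$.
\end{lemma}

\begin{proof}
Let $V_k(t)$ be the simulated work of class at least $k$ pending at time $t$. During $[r_q,S_q)$, piece $q$ contributes $2^{c_q+1}p_q\ge w_q/M_q$ to $\sum_k2^kV_k(t)$. Hence
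\[
\bar F\le P+\int_0^\infty\sum_k2^kV_k(t)\,dt .
\]

The terms with $k>\ell(t)$ vanish outside locks. During a lock on $q$, they sum to at most $2w_q/\delta$ by (B1). Their integral is therefore at most $2P/\delta$.

For $k\le\ell(t)$, we claim that $V_k(t)\le Z_k(t)+b_k(t)$. Let $s$ be as in the definition of $b_k(t)$. If no piece is responsible for $(k,t)$, then $V_k(t)=\hat A_k[s,t]-(t-s)\le Z_k(t)$ by Lemma~\ref{lem:slack}. If $q$ is responsible, then $V_k(t)=\hat A_k(S_q,t]-(t-s)$. Applying Lemma~\ref{lem:slack} to $[s,t]$ and to $[S_q,t]$ gives, respectively,
\begin{align*}
V_k(t)&\le Z_k(t)+\hat A_k(S_q,s)-\delta(t-s),\\
V_k(t)&\le Z_k(t)+(s-S_q)-\delta(t-s).
\end{align*}
Since $s-S_q\le p_q$, the claim follows. The second part of Lemma~\ref{lem:slack} completes the proof.
\end{proof}

\begin{lemma}\label{lem:Bdet}
For the deterministic algorithm, $B\le\min\{P/\delta^2,\ 35WP/\delta\}$.
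\end{lemma}

\begin{proof}
The first bound is (B2) summed over all locks. For the second, let $w_{\max}$ be the largest weight. Let $T$ be the total size of the admitted jobs, which we may assume is positive. The simulation is busy for exactly $T$ time units, and $w_{\max}T\le WP$. Define the integer $k_0$ by
\[
2^{k_0}\le\frac{w_{\max}}{\delta T}<2^{k_0+1}.
\]
Every triple $(q,k,t)$ in which $q$ is responsible for $(k,t)$ falls under at least one of the following four cases. We bound the contribution of each case to $B$.

\medskip\noindent\textbf{Case 1: $c_q>\ell(t)-D$.}
Here $b_k(t)\le p_q\le w_{\max}2^{-c_q}\le w_{\max}2^{D-1-\ell(t)}$. Multiplying by $2^k$ and summing over $k\le\ell(t)$ gives at most $w_{\max}/\delta$ at each busy time. The contribution is at most $w_{\max}T/\delta$.

\medskip\noindent\textbf{Case 2: $c_q\le k_0$.}
Fix a busy time $t$. Since $b_k(t)\le T$, the terms with $k\le k_0$ sum to at most $2^{k_0+1}T\le2w_{\max}/\delta$. For $k>k_0$, the piece $q$ must be the last piece of class at most $k_0$ processed before $t$. So $q$ is the same for all these $k$, and their terms sum to at most $2w_{\max}/\delta$ by (B1). The contribution is at most $4w_{\max}T/\delta$.

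\medskip\noindent\textbf{Case 3: $q$ is ordinary and $c_q\le\ell(t)-D$.}
Fix $q$. By (B3) and the definition of $\gamma$, the times $t$ in this case have measure at most $\Gamma_q/2^{c_q}$. By (B1) and~\eqref{eq:class}, $q$ contributes at a rate of at most $4\cdot2^{c_q}p_q/\delta$. By Lemma~\ref{lem:credit}, all such pieces together contribute at most $8P/\delta$.

\medskip\noindent\textbf{Case 4: $q$ is terminal and $c_q>k_0$.}
There is at most one such piece of each type $(c,\pi)$. It satisfies $w_qp_q\le8\cdot2^c4^\pi$ and $2^{c+\pi}\le w_{\max}$. By (B2), the contribution is at most
\[
\frac8{\delta^2}\sum_{c>k_0}\ \sum_{\pi:\,2^{c+\pi}\le w_{\max}}2^c4^\pi
\le\frac8{\delta^2}\cdot\frac43\,w_{\max}^2\,2^{-k_0}\le\frac{22\,w_{\max}T}\delta .
\]

Altogether, $B\le(27w_{\max}T+8P)/\delta\le35WP/\delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:flow} and~\ref{thm:weighted}]
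Lemma~\ref{lem:reject} bounds the rejected weight. By Lemmas~\ref{lem:cost} and~\ref{lem:Bdet}, the cost on machine $i$ is at most
\[
\frac{44}\delta\min\Bigl\{W,\frac1\delta\Bigr\}\,(P_i+\delta G_i).
\]
Sum over the machines, apply Lemma~\ref{lem:dual}, and recall that $\delta=\Theta(\epsilon)$.
\end{proof}

\section{Minimize Total Weighted Flow-time with Randomization}\label{sec:rand}

\paragraph{The Algorithm}
We keep the algorithm of Section~\ref{sec:det} and change only the number of pieces. Fix a machine. For an admitted job $j$, let $\omega_j$ be the total weight of the jobs $h$ with $\pi_h=\pi_j$ admitted to this machine so far, including $j$. Let $M_j$ be the smallest number in $\{1,2,4,\dots\}$ such that
\[
M_j\ge\frac{Lw_j}{\omega_j}.
\]
The real piece of $j$ is chosen uniformly among its $M_j$ pieces, independently for different jobs. Dispatching, admission, lengths and types do not depend on these choices.

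\paragraph{Analysis}
Whether a piece is real affects the higher classes. The next lemma shows that it does not affect the timing of its own class.

\begin{lemma}\label{lem:indep}
Consider the pieces of class $c$. Their times $S_q$, their windows, their credits, and which of them are live or terminal, are all determined by the input and by the random choices of the jobs of class less than $c$.
\end{lemma}

\begin{proof}
Let $\mathcal L_c$ be the union of the locks of class less than $c$. We first show that the input and $\mathcal L_c$ determine all the listed data.

Take the pieces of class $c$ in their order of service. Let $u$ be the end of the window of the piece preceding $q$. If $q$ is the first piece, let $u$ be a time before all releases. No work of class greater than $c$ is pending at $u$. From $u$ until $S_q$, the total amount of such work jumps at arrivals, and it decreases at unit rate exactly when it is positive and the time is outside $\mathcal L_c$. The time $S_q$ is the first time from $\max\{u,r_q\}$ on that is outside $\mathcal L_c$ and at which this amount is zero. Then~\eqref{eq:window} determines the window of $q$. The starting times and windows of class $c$ in turn determine every deposit and withdrawal in the accounts of class $c$, because Rule~3 does not use which pieces are real. This determines the remaining data.

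These data and the random choices of class $c$ determine the locks of class $c$, since the end of a lock on $q$ depends only on $S_q$ and the input. So they determine $\mathcal L_{c+1}$. For the lowest class that occurs, $\mathcal L_c$ is empty. The lemma follows by induction on $c$.
\end{proof}

In particular, given the data in Lemma~\ref{lem:indep}, a piece $q$ of class $c$ is real with probability $1/M_q$. Taking expectations in~\eqref{eq:F} gives
\begin{equation}\label{eq:EF}
\E[F]\le\E[\bar F].
\end{equation}

The choice of $M_j$ also limits which types can occur. Let $\omega(\pi)$ be the final total weight of the admitted jobs with $\pi_j=\pi$. A job $j$ of type $(c,\pi)$ satisfies $2^{c+\pi}\le w_j/M_j\le\omega(\pi)/L$. Summing a geometric series in $c$ for each $\pi$ gives
\begin{equation}\label{eq:types}
\sum_{(c,\pi)\text{ occurring}}2^c4^\pi\le\sum_\pi2^\pi\,\frac{2\omega(\pi)}L\le\frac{2P}L .
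\end{equation}
We use this to bound both the cost of the extra pieces and the blocking cost.

\begin{lemma}\label{lem:Y}
$Y=O(LP/\delta)$.
\end{lemma}

\begin{proof}
Let $j$ have type $(c,\pi)$ and $M_j>1$. By the minimality of $M_j$ and~\eqref{eq:class},
\[
\omega_j<\frac{2Lw_j}{M_j}<8L\,2^{c+\pi}.
\]
Apply this to the last such job of the type. All jobs of type $(c,\pi)$ with $M_j>1$ then have total weight at most $8L2^{c+\pi}$, and hence total length at most $8L2^\pi$.

Let $X_c$ be the total length of the jobs of class $c$ with $M_j>1$. If $X_c>0$, then $X_c\le16L2^\pi$ for the largest $\pi$ such that type $(c,\pi)$ occurs. By~\eqref{eq:types}, $\sum_c2^cX_c^2\le512LP$. Now~\eqref{eq:Q2}, the Cauchy--Schwarz inequality and~\eqref{eq:theta} give
\[
Y\le\frac1{2\delta}\sum_k2^k\Bigl(\sum_{c\ge k}X_c\Bigr)^2
\le\frac1{2\delta}\sum_k2^k\sum_{c\ge k}\frac{X_c^2}{\theta_{c-k}}
=\frac6\delta\sum_c2^cX_c^2=O\Bigl(\frac{LP}\delta\Bigr).\qedhere
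\]
\end{proof}

\begin{lemma}\label{lem:Brand}
$\E[B]\le24LP/\delta$.
\end{lemma}

\begin{proof}
Let $q$ be live and real, and let $h$ range over the admitted jobs of higher class released in its window. By (B3), then (B1) and $e_{qk}\le p_q$, and finally~\eqref{eq:class},
\begin{align*}
B_q&\le\sum_h\hat p_h\sum_{c_q<k\le c_h}2^ke_{qk}
\le\sum_h\hat p_h\min\Bigl\{2^{c_h+1}p_q,\ \frac{2w_q}\delta\Bigr\}\\
&\le4M_qp_q\sum_h\hat p_h\min\Bigl\{2^{c_h},\ \frac{2^{c_q}}\delta\Bigr\}.
\end{align*}
Both cases in the definition of $\gamma$ satisfy $\gamma(h,c)\ge\frac\delta L\,\hat p_h\min\{2^{c_h},2^c/\delta\}$. Therefore
\[
B_q\le\frac{4L}\delta\,M_q\,p_q\Gamma_q .
\]
We use this bound for ordinary pieces and (B2) for terminal pieces. By Lemma~\ref{lem:indep}, each piece is real with probability $1/M_q$ independently of its status and its credit. Hence
\[
\E[B]\le\E\Bigl[\frac{4L}\delta\sum_{q\text{ ordinary}}p_q\Gamma_q+\frac1{\delta^2}\sum_{q\text{ terminal}}\frac{w_qp_q}{M_q}\Bigr].
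\]
The first sum is at most $2P$ by Lemma~\ref{lem:credit}. A terminal piece of type $(c,\pi)$ has $w_qp_q/M_q\le8\cdot2^c4^\pi$, so the second sum is at most $16P/L$ by~\eqref{eq:types}. Since $1/(L\delta^2)=L/\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Lemma~\ref{lem:reject} holds for every outcome of the random choices. By~\eqref{eq:EF} and Lemmas~\ref{lem:cost}, \ref{lem:Y} and~\ref{lem:Brand}, the expected cost on machine $i$ is $G_i+O(LP_i/\delta)$. By Lemma~\ref{lem:dual}, the expected total cost is $O(L/\delta)\cdot\OPT=O(\epsilon^{-3/2})\cdot\OPT$.
\end{proof}

\section{Conclusions}

On unrelated machines, rejecting an $\epsilon$-fraction of the jobs buys the competitive ratio $\Theta(1/\epsilon)$ for non-preemptive total flow-time. With weights it buys $\Theta(1/\epsilon^2)$ deterministically and $\Theta(1/\epsilon^{3/2})$ with randomization. We have not optimized the constants.

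Two finer questions about randomized algorithms remain open. On a single machine with arbitrary weights, our bounds are $\Omega(1/\epsilon)$ and $O(1/\epsilon^{3/2})$. For $1\ll W\ll1/\epsilon$, we do not know whether the lower bound $\Omega(\sqrt W/\epsilon)$ of Lemma~\ref{lem:LBrand} can be attained.

\end{document}
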